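\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{\textbf{The polynomiality conjecture for $SK_1$ of abelian $p$-groups
holds in rank two and fails in rank three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
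\maketitle

\begin{abstract}
The torsion subgroup of the Whitehead group of a finite abelian group $G$ is
$SK_1(\Z[G])$. Alperin, Dennis, Oliver and Stein conjectured that, for abelian
$p$-groups of a fixed type and odd $p$, the multiplicities of the cyclic factors
of this group are polynomials in $p$. We disprove the conjecture. For $l\geq200$
and $G=C_{p^{l+5}}\times C_{p^{l+5}}\times C_{p^l}$, the number of cyclic factors
is not a rational function of $p$, even after discarding finitely many primes.
We also determine $SK_1(\Z[C_{p^n}\times C_{p^m}])$ for all $n$, $m$ and odd $p$.
The result shows that the conjecture is true for groups with two generators, and
it corrects a formula conjectured by Romero for $n=m$. Both proofs regard $SK_1$
as the cokernel of an additive code, and split the coordinates of this code into
equivalent blocks.
\end{abstract}

\section{Introduction}\label{sec:intro}

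Let $G$ be a finite abelian group, and let $C_k$ denote the cyclic group of order
$k$. The group $SK_1(\Z[G])$ is the kernel of $K_1(\Z[G])\to K_1(\mathbb{Q}[G])$.
It is finite, and it is the torsion subgroup of the Whitehead group of $G$, whose
rank is given by a theorem of Bass \cite{Oliver}. When $|G|$ is odd,
$SK_1(\Z[G])$ is the product of the groups $SK_1(\Z[P])^{q(G/P)}$, where $P$ runs
over the Sylow subgroups of $G$ and $q$ counts cyclic subgroups; see \cite{ADS}
and \cite[Theorem 4.2]{DL}. We therefore consider $p$-groups, with $p$ odd. The
type of $C_{p^{k_1}}\times\cdots\times C_{p^{k_r}}$, with all $k_i\geq1$, is the
list $(k_1,\dots,k_r)$, and its rank is $r$.

A presentation of $SK_1(\Z[G])$ is known \cite{ADOS,Oliver}, but the resulting
group has been identified for few families. For example, it is elementary abelian
of rank $(p^r-1)/(p-1)-\binom{p+r-1}{p}$ for $G=C_p^r$, and of rank $(p-1)(n-1)$
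for $G=C_{p^n}\times C_{p^2}$ \cite{ADOS,Oliver}. Alperin, Dennis, Oliver and
Stein \cite{ADOS} made the following conjecture, which we take in the form
recorded by Dennis and Laubenbacher \cite[Section 5, Question 8]{DL}.

\begin{quote}
\emph{Fix a type. For every $i$, there is a polynomial with rational coefficients
whose value at each odd prime $p$ is the multiplicity of $C_{p^i}$ in
$SK_1(\Z[G])$, where $G$ is the abelian $p$-group of that type.}
\end{quote}

In rank two, the closest earlier work is that of Romero \cite{Romero}. She
conjectured a formula for $G=C_{p^n}\times C_{p^n}$ on the basis of computer
calculations. The cases $n\leq3$ are in \cite{Oliver}, and she sketched a proof
for $n=4$. According to \cite{DL}, the thesis of Yap also contains information on
these groups; we have not seen it.

In this paper, we settle both conjectures. Theorem \ref{thm:main} shows that the
first one fails for the types $(l+5,l+5,l)$ with $l\geq200$. The failure is not
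caused by small primes: the asymptotic expansion of the number of cyclic factors
has a term which varies with the residue of $p$ modulo $l$. Theorem \ref{thm:two}
determines $SK_1(\Z[G])$ for every abelian $p$-group of rank two, and the
multiplicities are polynomials in $p$. Hence, three is the least rank of a
counterexample. Romero's formula turns out to be correct exactly when $n\leq5$,
or $p=3$ and $n\leq7$. The right formula is given in Corollary \ref{cor:romero}.

Our approach resembles the method of Bhunia \cite{Full,Bhunia} for generalized
Hadamard codes. There, the coordinates of a code are sorted into kernel blocks,
which are determined by the columns of a generator matrix modulo $p$, and all
blocks carry equivalent codes. In \cite{Bhunia}, ranks are then found by treating
the coordinates as functions and expanding them in a basis of polynomials. We
work with the additive code whose cokernel is $SK_1(\Z[G])$. Its coordinates
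are indexed by the cyclic subgroups of the character group, and the role of the
residue modulo $p$ is played by the subgroup of order $p$. In rank three, the
blocks are independent up to a small error, and we estimate the rank of one of
them. In rank two, we divide each block into smaller blocks repeatedly, and we
determine exactly how they interact.

The polynomial bases in Section \ref{sec:rank} come from the $p$-orderings of
Bhargava \cite{Bhargava}. The triangularization of the matrix $(t^{c\zeta})$ used
there is due to Arsovski \cite{Arsovski}; see also \cite{Dhar}. Bounds for the
ranks of related incidence matrices over $\Z/p^k\Z$ appear in \cite{Dvir,LT}.

Section \ref{sec:prelim} recalls the presentation of $SK_1$. Sections
\ref{sec:blocks} and \ref{sec:rank} describe the blocks in rank three and
estimate their rank, and Section \ref{sec:main} deduces the counterexample.
Section \ref{sec:two}, which depends only on Section \ref{sec:prelim}, treats
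rank two. Section \ref{sec:conclusions} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

From now on, $p$ is an odd prime, $\varphi$ is Euler's function, logarithms have
base $p$, and $x_+=\max(x,0)$. For an abelian group $B$, we write $B[k]$ for the
subgroup killed by $k$. Let $\T=\Z[1/p]/\Z$ and $\T_k=\T[p^k]$.

Let $A$ be a finite abelian $p$-group and $G=\Hom(A,\T)$, so that $G\cong A$. We
put
$$
W=SK_1(\Z[G]),\qquad L_e=\log|W/p^eW|\quad(e\geq0).
$$
The number of cyclic factors of $W$ is $L_1$, and the multiplicity of $C_{p^e}$
is $2L_e-L_{e-1}-L_{e+1}$. The following is the only result from $K$-theory used
in our proofs. It is the abelian case of \cite[Theorem 9.5]{Oliver}; see also
\cite[Section 1]{Romero} and \cite[Theorem 4.1]{DL}.

\begin{theorem}[\cite{ADOS,Oliver}]\label{thm:oliver}
Let $C$ run over the cyclic subgroups of $A$. For $g,h\in G$, let
$w_{g,h}\in\prod_C\Hom(C,\T)$ have coordinate $g|_C$ if $h(C)=0$, and $0$
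otherwise. Then, $W$ is isomorphic to the quotient of $\prod_C\Hom(C,\T)$ by the
subgroup generated by all $w_{g,h}$.
\end{theorem}

This subgroup is an additive code over a mixed alphabet. We work with the linear
relations among its coordinates.

\begin{lemma}\label{lem:dual}
Let $X$ be the group of families $\mu=(\mu_C)$, with $\mu_C\in C$, such that
$\sum_{C\subseteq\ker h}\mu_C=0$ for every $h\in G$. Then, $L_e=\log|X[p^e]|$.
\end{lemma}

\begin{proof}
The pairing of $\mu$ with $w_{g,h}$ is $g(\sum_{C\subseteq\ker h}\mu_C)$. Hence,
$X$ is the annihilator of the code, and it is dual to $W$.
\end{proof}

Let $\cO=\F_p[[T]]$, $K=\F_p((T))$ and $t=1+T$. For a nonzero integer $i$, the
valuation of $t^i-1$ is the largest power of $p$ dividing $i$, that is,
\begin{equation}\label{eq:val}
1+\sum_{k\geq1,\ p^k\mid i}\varphi(p^k).
\end{equation}
For a matrix $H$ over $K$ with $N$ rows, let $\Lambda(H)$ be the dimension over
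$\F_p$ of the $\cO$-submodule of $(K/\cO)^N$ generated by the columns. It is
unchanged by invertible row and column operations over $\cO$, and by adding a
matrix over $\cO$. It equals the sum of the pole orders in the Smith form of $H$.
Hence, it is invariant under transposition and additive on direct sums, and the
substitution $T\mapsto T^{p^k}$ multiplies it by $p^k$. The definition also gives
\begin{equation}\label{eq:perturb}
|\Lambda(H+H')-\Lambda(H)|\leq\Lambda(H').
\end{equation}

\section{Blocks of coordinates in rank three}\label{sec:blocks}

In Sections \ref{sec:blocks}--\ref{sec:main}, we fix $l\geq200$ and take
$A=\T_{l+5}\times\T_{l+5}\times\T_l$. The prime $p$ tends to infinity, and the
symbols $O$ and $o$ may depend on $l$. The group $X[p]$ is the kernel of the
$\F_p$-linear map
$$
\Psi:\bigoplus_CC[p]\longrightarrow\bigoplus_{\langle h\rangle}A[p],\qquad
\Psi(\mu)_{\langle h\rangle}=\sum_{C\subseteq\ker h}\mu_C,
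$$
where $\langle h\rangle$ runs over the cyclic subgroups of $G$. If $\rho$ is the
rank of $\Psi$, then
\begin{equation}\label{eq:L1}
L_1=\sum_{i=1}^{l+5}\frac{|A[p^i]|-|A[p^{i-1}]|}{\varphi(p^i)}-\rho ,
\end{equation}
since the sum counts the nonzero cyclic subgroups of $A$. We put
$$
F(x)=(x^{c\zeta})_{0\leq c,\zeta<p^l},\qquad
H_k=T^{-p^{l+k}}F(t^{p^k}),\qquad
H=\begin{pmatrix}H_4&H_3&H_2\\H_3&H_2&H_1\\H_2&H_1&H_0\end{pmatrix}.
$$

\begin{proposition}\label{prop:blocks}
We have $\rho=(p+1)\Lambda(H)+O(p^{2l+2})$.
\end{proposition}

\begin{proof}
Each of $A$ and $G$ has $O(p^{2l+2})$ cyclic subgroups of order at most
$p^{l+2}$. Deleting the corresponding summands changes the rank by $O(p^{2l+2})$.
We are left with the subgroups $C$ of order $p^{l+5-b}$ and $\langle h\rangle$ of
order $p^{l+5-r}$, where $0\leq b,r\leq2$.

Write a generator of $C$ as $(x,x_3)$ with $x\in\T_{l+5}^2$. Then, $C[p]$ is the
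line $\langle p^{l+4-b}x\rangle$ of $\T_1^2$. Also,
$h(x,x_3)=p^r\lambda(x)+cx_3$, where $\lambda$ is an integral linear form not
divisible by $p$. If $h(C)=0$, then $p^{l+r}\lambda(x)=0$. As $l+r\leq l+4-b$,
the form $\lambda$ vanishes on $C[p]$. Thus, the remaining map is a direct sum of
$p+1$ blocks, one for each line $\xi$ of $\T_1^2$. The block of $\xi$ involves
the subgroups with $C[p]=\xi$ and the characters with $\lambda(\xi)=0$. The group
$GL_2(\Z/p^{l+5}\Z)$ permutes the blocks transitively. Within a block, all
$\mu_C$ lie in $\xi$, so its rank is the rank of the $0$--$1$ matrix of the
relation $h(C)=0$.

Take $\xi=\T_1\times0$. The subgroups $C$ and $\langle h\rangle$ have unique
generators of the form
$$
\bigl(p^{b-l-5},\,p^{b-l-4}z,\,p^{-l}\zeta\bigr),\qquad
(x_1,x_2,x_3)\mapsto-p^{r+1}yx_1+p^rx_2+cx_3,
$$
with $z$ modulo $p^{l+4-b}$, $y$ modulo $p^{l+4-r}$, and $\zeta,c$ modulo $p^l$.
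The condition $h(C)=0$ reads
$$
y\equiv z+p^{4-r-b}c\zeta\pmod{p^{l+4-r-b}}.
$$
For fixed $(r,c)$, identify a function $f$ of $y$ with
$T^{-p^{l+4-r}}\sum_yf(y)t^y\in K/\cO$. Since $t^{p^k}-1=T^{p^k}$, the column
$(b,z,\zeta)$ becomes the vector whose entry at $(r,c)$ is
$$
t^z\,t^{p^{4-r-b}c\zeta}\,T^{-p^{l+4-r-b}}.
$$
This is $t^z$ times a column of $H$. As $z$ varies, these vectors span the
$\cO$-module generated by that column. Hence, the block has rank $\Lambda(H)$.
\end{proof}

\section{The rank of a block}\label{sec:rank}

Let $Q=p^{l-1}$ and $\gamma=l-(l-1)/p$. For $0\leq m<p^l$, let $\omega(m)$ be the
valuation of $\prod_{i=1}^m(t^i-1)$. It is an increasing function of $m$. By
\eqref{eq:val}, and since $\sum_{k=1}^{l-1}\varphi(p^k)<Q$,
\begin{equation}\label{eq:omega}
\omega(m)=m+\sum_{k=1}^{l-1}\varphi(p^k)\Bigl\lfloor\frac m{p^k}\Bigr\rfloor,
\qquad \gamma m-Q\leq\omega(m)\leq\gamma m .
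\end{equation}
We put $\Omega=\sum_m(p^l-\omega(m))_+$. By \eqref{eq:omega},
$\Omega=(1/(2l)+o(1))p^2Q^2$.

\begin{lemma}\label{lem:diag}
Let $x=t^{p^k}$, and let $B$ be the unitriangular matrix whose rows are the
coefficient vectors of the polynomials $P_m(Z)=\prod_{0\leq i<m}(Z-x^i)$, for
$0\leq m<p^l$. Then, $BF(x)B^{\top}$ is diagonal, and its $m$th entry has
valuation $p^k\omega(m)$. In particular, $\Lambda(H_k)=p^k\Omega$.
\end{lemma}

\begin{proof}
The matrix $BF(x)=(P_m(x^\zeta))$ is upper triangular. Hence, $BF(x)B^\top$ is
upper triangular with the same diagonal, and it is symmetric. Its diagonal entry
$P_m(x^m)$ is a unit times $\prod_{i=1}^m(x^i-1)$.
\end{proof}

The next lemma estimates the effect of the two blocks $H_3$ in $H$.

\begin{lemma}\label{lem:second}
Let $H^\circ=\left(\begin{smallmatrix}H_1&H_0\\H_0&0\end{smallmatrix}\right)$.
Then,
$$
\Bigl|\Lambda(H^\circ)-p\Omega-\frac{(l-1)^2}{l^3}\,p^{2l}\Bigr|
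\leq\Bigl(\frac8l+o(1)\Bigr)pQ^2 .
$$
\end{lemma}

\begin{proof}
Take $B$ and $P_m$ from Lemma \ref{lem:diag} with $k=1$. Applying $B$ to the
first $p^l$ rows and columns turns $H^\circ$ into
$\left(\begin{smallmatrix}D&E\\E^\top&0\end{smallmatrix}\right)$. Here, $D$ is
diagonal, its entry $D_m$ has valuation $-p(p^l-\omega(m))$, and
$E_{m,\zeta}=T^{-p^l}P_m(t^\zeta)$. Let $E_m$ be the $m$th row of $E$. We
distinguish three ranges of $m$.

If $\omega(m)\leq p^l-2Q$, then $D_m$ has a pole of order at least $2p^l$. We use
it to clear $E_m$ and its transpose. These operations are defined over $\cO$, and
they add the matrix $-E_m^\top D_m^{-1}E_m$, which is over $\cO$, to the lower
right corner.

If $p^l-2Q<\omega(m)<p^l$, we replace $E_m$ and its transpose by zero. By
\eqref{eq:omega}, there are at most $3Q/\gamma+1$ such indices. By
\eqref{eq:perturb}, each of them changes $\Lambda$ by at most $2p^l$.

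The other indices are those with $m\geq m_0$, where $m_0$ is the least index with
$\omega(m_0)\geq p^l$. For these, $D_m\in\cO$. Let $E'$ be formed by the rows
$E_m$ with $m\geq m_0$. We have shown that
\begin{equation}\label{eq:three}
|\Lambda(H^\circ)-p\Omega-2\Lambda(E')|\leq(6/l+o(1))pQ^2 .
\end{equation}

By \eqref{eq:omega}, $p^l/\gamma\leq m_0\leq(p^l+Q)/\gamma+1$. Hence,
\begin{equation}\label{eq:m0}
0\leq m_0-p^l/l\leq(2/l+o(1))Q .
\end{equation}
In particular, $m_0>Q$ for large $p$, and $d=p^l-m_0$ is less than
$\varphi(p^l)$. Let $\zeta_0<\zeta_1<\cdots$ be the integers in $[0,p^l)$ prime
to $p$, and let $R_i(Z)=\prod_{j<i}(Z-t^{\zeta_j})$. By row operations, we may
replace the polynomials $P_m$, with $m\geq m_0$, by the polynomials $P_{m_0}R_i$,
with $0\leq i<d$.

If $p\mid\zeta$, then $P_{m_0}(t^\zeta)$ has valuation at least $pm_0>p^l$, and
the column $\zeta$ is over $\cO$. Otherwise, its valuation is exactly $m_0$.
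Therefore, $\Lambda(E')=\Lambda\bigl(T^{-d}(R_i(t^{\zeta_j}))_{i,j}\bigr)$. The
sequence $(\zeta_j)$ runs through the units modulo $p^k$ with period
$\varphi(p^k)$. So, by \eqref{eq:val}, the valuation of $R_i(t^{\zeta_j})$ is at
least
$$
\omega^*(i)=i+\sum_{k=1}^{l-1}\varphi(p^k)\Bigl\lfloor\frac i{\varphi(p^k)}\Bigr\rfloor,
$$
with equality for $j=i$. Moreover, $R_i(t^{\zeta_j})=0$ for $j<i$. Thus, column
operations make the matrix diagonal, and
$\Lambda(E')=\sum_{i<d}(d-\omega^*(i))_+$. Since $li-Q\leq\omega^*(i)\leq li$,
this sum lies between $d^2/(2l)$ and $(d+Q)^2/(2l)$, up to $O(p^l)$. By
\eqref{eq:m0},
$$
\Bigl|\Lambda(E')-\frac{(l-1)^2}{2l^3}\,p^{2l}\Bigr|\leq(1/l+o(1))pQ^2 .
$$
Together with \eqref{eq:three}, this proves the lemma.
\end{proof}

The dependence on the residue of $p$ comes from $\Omega$. Let
$$
\sigma(\theta)=\frac{l\theta^2}{2(l-1)}-\frac\theta2,\qquad
\theta_j=\frac{j+1}l-\frac1{l^2}.
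$$

\begin{lemma}\label{lem:Omega}
Let $1\leq j\leq l-2$. If $p$ tends to infinity with $p\equiv j\pmod l$, then
$$
\frac\Omega{Q^2}=\frac{p^2+p}{2\gamma}+\sigma(\theta_j)+o(1).
$$
\end{lemma}

\begin{proof}
Write $p/\gamma=a+\theta$, with $a\in\Z$ and $0\leq\theta<1$. Since
$p/\gamma=p/l+(l-1)/l^2+o(1)$, the number $\theta$ tends to $\theta_j<1-1/l$.
For $0\leq a'<p$ and $0\leq m<Q$, formula \eqref{eq:omega} gives
\begin{gather*}
\omega(a'Q+m)=a'\gamma Q+\omega(m),\qquad
\omega(m)+\omega(Q-1-m)=(\gamma-1)Q,\\
\omega(m)=(l-1)m+o(Q).
\end{gather*}
Note that $p^l=(a+\theta)\gamma Q$. The terms of $\Omega$ with $a'>a$ vanish.
Those with $a'<a$ are all positive, and their sum is
$$
Q^2\sum_{a'=0}^{a-1}\Bigl((a+\theta-a')\gamma-\frac{\gamma-1}2\Bigr)
=\frac{Q^2}2\Bigl(\frac{p^2+p}\gamma-\gamma\theta^2-\theta\Bigr).
$$
The terms with $a'=a$ contribute
$$
\sum_{m<Q}(\theta\gamma Q-\omega(m))_+
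=Q^2\Bigl(\frac{l^2\theta_j^2}{2(l-1)}+o(1)\Bigr).
$$
Adding the two contributions gives the statement.
\end{proof}

\section{The main result in rank three}\label{sec:main}

We can now show that the polynomiality conjecture is false.

\begin{theorem}\label{thm:main}
Let $l\geq200$ and $G=C_{p^{l+5}}\times C_{p^{l+5}}\times C_{p^l}$. There is no
rational function whose value at every sufficiently large prime $p$ is the number
of cyclic factors of $SK_1(\Z[G])$. In particular, for some $i$, the multiplicity
of $C_{p^i}$ is not given by a polynomial in $p$.
\end{theorem}

\begin{proof}
Replace the six blocks $H_2$, $H_1$ and $H_0$ of $H$ by zero. By
\eqref{eq:perturb} and Lemma \ref{lem:diag}, this changes $\Lambda(H)$ by at most
$$
(3p^2+2p+1)\Omega=\bigl(3/(2l)+o(1)\bigr)p^4Q^2 .
$$
Apart from zero rows and columns, what remains is obtained from $H^\circ$ by
$T\mapsto T^{p^3}$. Put
$$
\Theta(p)=\frac\rho{(p+1)p^4Q^2}-\frac{p^2+p}{2\gamma}-\frac{(l-1)^2}{l^3}\,p .
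$$
Proposition \ref{prop:blocks} and Lemmas \ref{lem:second} and \ref{lem:Omega}
show that, for $1\leq j\leq l-2$,
\begin{equation}\label{eq:osc}
|\Theta(p)-\sigma(\theta_j)|\leq\frac{19}{2l}+o(1)
\qquad\text{when }p\equiv j\pmod l .
\end{equation}

For $j=1$, we have $\sigma(\theta_1)\geq-\theta_1/2>-0.005$. Now, let $j$ be
$(l-1)/2$, $l/2-1$ or $l/2-2$, according as $l$ is odd, divisible by $4$, or
congruent to $2$ modulo $4$. Then, $j$ is prime to $l$ and
$0.49\leq\theta_j\leq0.51$. Hence,
$$
\sigma(\theta_j)=-\frac{\theta_j(1-\theta_j)}2+\frac{\theta_j^2}{2(l-1)}<-0.12 .
$$
The two values of $\sigma$ differ by more than $0.115$, whereas $19/l\leq0.095$.
Both residue classes contain infinitely many primes, by Dirichlet's theorem.
Therefore, by \eqref{eq:osc}, $\Theta(p)$ has no limit, finite or infinite.

If $L_1$ agreed with a rational function for large $p$, then so would $\rho$, by
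\eqref{eq:L1}, and so would $\Theta$. A rational function has a finite or
infinite limit at infinity, and we reach a contradiction. Finally, $L_1$ is the
sum of the multiplicities of $C_{p^i}$ for $1\leq i\leq l+5$.
\end{proof}

\section{The case of rank two}\label{sec:two}

In this section, $p$ is any odd prime, $n\geq m\geq1$, $d=n-m$, and $e\geq1$ is
fixed. We take $A=\T_n\times\T_m$, inside $V=\T^2$. For $a\geq1$ and $s\geq0$, we
define
\begin{align*}
g_e(a,s)&=c\,\bigl(s+\min(s,e)-c\bigr),\quad\text{where }c=\min(a,s,e),\\
\ell_e(a,s)&=g_e(a,s)+2\sum_{i=1}^s(-1)^ig_e(a+i,s-i).
\end{align*}
Let $\Delta_e$ be the number of pairs of integers $(a,j)$ with $0\leq a<d$,
$j\geq1$ and $a+2j\leq\min(e,m+1-2j)$, such that $m+1-2j\leq e$ or $m+e$ is odd.
None of these numbers depends on $p$. We will express $L_e$ in terms of them.

The finite cyclic subgroups of $V$ are the vertices of a tree with root $0$, in
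which $pv$ is the parent of $v\neq0$. This is the Bruhat--Tits tree of
$GL_2(\mathbb{Q}_p)$. The root has $p+1$ children, and every other vertex has
$p$. The level of $v$ is $\log|v|$. Let $S$ be the set of vertices contained in
$pA$. Since $V[p]\subseteq A$, a vertex $v$ lies in $A$ if and only if $pv\in S$.
For $U\subseteq V$, we write $p^{-r}U$ for its preimage under multiplication by
$p^r$.

\begin{lemma}\label{lem:system}
The group $X[p^e]$ is in bijection with the set of families $\nu_r(v)\in V$,
indexed by the integers $r\geq0$ and the vertices $v$, which satisfy
\begin{align}
&\nu_0(v)\in v[p^e],\qquad \nu_r(v)=0\ \text{ if }v\notin S,\label{eq:s0}\\
&\nu_{r+1}(pv)-p\nu_r(v)=\nu_{r+1}(v)-\textstyle\sum_w\nu_r(w)\quad(v\neq0),\label{eq:s1}\\
&\nu_{r+1}(0)+p\nu_r(0)=\textstyle\sum_w\nu_r(w).\label{eq:s2}
\end{align}
Here, $w$ runs over the children of $v$ in \eqref{eq:s1}, and of $0$ in
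\eqref{eq:s2}.
\end{lemma}

\begin{proof}
Given elements $\mu_C\in C[p^e]$ for $C\subseteq A$, let
$\nu_r(v)=\sum_{p^rC\subseteq v}\mu_C$. For $v\neq0$, the difference
$\nu_{r+1}(v)-\nu_{r+1}(pv)$ is the sum of the $\mu_C$ with $p^{r+1}C=v$. It
equals $\sum_w(\nu_r(w)-\nu_r(v))$, which is \eqref{eq:s1}. In the same way,
$\nu_{r+1}(0)-\nu_r(0)=\sum_w(\nu_r(w)-\nu_r(0))$, which is \eqref{eq:s2}.
Conversely, a solution of the system arises in this way from
$\mu_v=\nu_0(v)-\nu_0(pv)$, because \eqref{eq:s1} and \eqref{eq:s2} determine
$\nu_{r+1}$ from $\nu_r$. This $\mu_v$ vanishes unless $pv\in S$.

It remains to see that the subgroups $A\cap p^{-r}v$ with $v\notin S$ are exactly
the kernels of the elements of $G$. These elements are the restrictions of the
maps $p^r\lambda$, where $\lambda$ is an integral linear form not divisible by
$p$. The kernel $U\cong\T$ of $\lambda$ on $V$ contains a vertex outside $S$, and
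every vertex lies in some such $U$. If $v\subseteq U$ and $v\notin S$, then no
child of $v$ lies in $A$. Hence, $U\cap A\subseteq v$, and
$A\cap p^{-r}U=A\cap p^{-r}v$.
\end{proof}

\begin{definition}\label{def:block}
The \emph{block} of a vertex $v\neq0$ is the set $\cT(v)$ of vertices containing
$v$. A \emph{solution on $\cT(v)$} consists of values $\nu_r(w)$, for
$w\in\cT(v)$, and $\nu_{r+1}(pv)$, for all $r\geq0$, satisfying \eqref{eq:s0} and
\eqref{eq:s1} at every vertex of $\cT(v)$. Its \emph{boundary} is the sequence of
pairs $(\nu_{r+1}(pv),\nu_r(v))$. Let $Z(v)$ be the number of solutions with zero
boundary. We call $v$ \emph{split} if the set of boundaries is $\prod_r\cR_r(v)$,
where
$$
\cR_r(v)=\{(x,y):\ y\in\cA_r(v),\ x-py\in\cB_r(v)\}
$$
for finite subgroups $\cA_r(v),\cB_r(v)$ of $V$ which vanish for large $r$. In
that case, we put $\cN_r(v)=\cA_r(v)\cap p^{-1}\cB_r(v)$.
\end{definition}

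A vertex $v\notin S$ is split with all these groups zero, and $Z(v)=1$.

\begin{lemma}\label{lem:glue}
Let $v\in S$ be nonzero, and assume that its children $w$ are split. Put
$$
\cA_0(v)=v[p^e],\qquad
\cA_{r+1}(v)=\bigcap_w\bigl(p\cA_r(w)+\cB_r(w)\bigr),\qquad
\cB_r(v)=\sum_w\cN_r(w).
$$
Assume also that
\begin{itemize}
\item[$(*)$] for every $r$ and every $x\in\cA_{r+1}(v)$, there are elements $y_w$
with $(x,y_w)\in\cR_r(w)$ and $\sum_wy_w=x$.
\end{itemize}
Then, $v$ is split with these groups, and
$$
Z(v)=\prod_wZ(w)\cdot\prod_r\frac{\prod_w|\cN_r(w)|}{|\cB_r(v)|}.
$$
\end{lemma}

\begin{proof}
Given the values $\nu_{r+1}(v)$, solutions on all the blocks $\cT(w)$ exist if
and only if $\nu_{r+1}(v)\in\cA_{r+1}(v)$ for all $r$. The values $\nu_r(w)$ then
range independently over the cosets $y_w+\cN_r(w)$, where the $y_w$ are given by
$(*)$ with $x=\nu_{r+1}(v)$. So the right side of \eqref{eq:s1} ranges over
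$\cB_r(v)$, and it takes each value equally often. Both assertions follow.
\end{proof}

We now identify the groups. For $v$ of level $a\geq0$, let $E_v(x)=v[p^x]$ if
$0\leq x\leq a$, and $E_v(x)=p^{-(x-a)}v$ if $x\geq a$. In coordinates where
$v=\T_a\times0$, this is $\T_x\times\T_{(x-a)_+}$. We have $pE_v(x)=E_v(x-1)$ for
$x\geq1$. For two distinct children $w,w'$ of $v$,
\begin{equation}\label{eq:E}
E_w(x)+E_{w'}(x)=E_v(x),\qquad
E_w(x)\cap E_{w'}(x)=\begin{cases}E_v(x)&\text{if }x\leq a,\\E_v(x-1)&\text{if }x>a.\end{cases}
\end{equation}
Indeed, for $x\leq a$ the three groups coincide. For $x>a$, the groups $E_w(x)$
give distinct lines in $E_v(x)/E_v(x-1)\cong\F_p^2$.

For $a,r\geq0$ and $s\in\Z$, let $\eta_r(a,s)$ be the number of integers $x\geq1$
such that, with $j=(x-a)_+$,
\begin{equation}\label{eq:eta}
j\leq r,\qquad x+j\leq e,\qquad x+2j+r\leq s,\qquad 2(x+j+r)\leq e+s .
\end{equation}
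These integers are $1,\dots,\eta_r(a,s)$. Let $\alpha_r(a,s)$ be the maximum of
$\eta_r(a,s)$ and $\min(a,e-r)$ if $r<s$, and $0$ otherwise.

\begin{lemma}\label{lem:eta}
The number $\eta_r(a,s)$ is nondecreasing in $a$ and in $s$. Moreover:
\begin{enumerate}
\item[(i)] $\eta_r(a,s)\leq\eta_r(a,s-1)+1$.
\item[(ii)] $\eta_r(a,s)\geq\eta_r(a+1,s)-1$ and
$\eta_r(a,s)\geq\min(a,\eta_r(a+1,s))$.
\item[(iii)] $(\eta_{r+1}(a,s)-a)_+=(\eta_r(a+2,s-2)-a-1)_+$.
\item[(iv)] Let $r+1<s$, and let $\delta$ be the maximum of $\min(a,e-r-1)$ and
$\eta_r(a+2,s-2)$. Then, $\alpha_{r+1}(a,s)$ is $\delta$ if $\delta\leq a$, and
$\delta-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. Replacing $x$ by $x-1$ in \eqref{eq:eta} gives (i) and the
first part of (ii). The second part holds because $j=0$ for $x\leq a$. For $x>a$,
the conditions on $x$ for $(r+1,a,s)$ are identical to the conditions on $x+1$
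for $(r,a+2,s-2)$. This proves (iii). For $x\leq a$, the conditions on $x$ for
these two triples differ only when $x+r+1=s$. In that case, the last inequality
of \eqref{eq:eta} forces $x\leq e-r-1$. Thus, for $1\leq x\leq a$, we have
$x\leq\alpha_{r+1}(a,s)$ if and only if $x\leq\delta$. Together with (iii), this
proves (iv).
\end{proof}

A vertex $v$ has \emph{shape} $(a,s)$, with $a\geq1$ and $s\geq0$, if it has
level $a$ and $\cT(v)\cap S$ consists of all the vertices of $\cT(v)$ of level
less than $a+s$. For $s\geq1$, its children have shape $(a+1,s-1)$. Blocks of the
same shape are carried to each other by automorphisms of $V$.

\begin{proposition}\label{prop:shape}
A vertex $v$ of shape $(a,s)$ is split, with
$$
\cA_r(v)=E_v(\alpha_r(a,s)),\quad
\cB_r(v)=E_v(\eta_r(a+1,s-1)),\quad
\cN_r(v)=E_v(\eta_r(a,s)).
$$
If $s\geq1$, then it satisfies $(*)$.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\geq1$, and consider
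the groups defined in Lemma \ref{lem:glue}. The formula for $\cA_0(v)$ holds
since $\alpha_0(a,s)=\min(a,e)$, and that for $\cB_r(v)$ follows from
\eqref{eq:E}. For $r+1\geq s$, the groups of the children vanish, and so does
$\cA_{r+1}(v)$. Let $r+1<s$, and put $\beta=\eta_r(a+2,s-2)$. By Lemma
\ref{lem:eta}(i), $\eta_r(a+1,s-1)\leq\beta+1$. Hence,
$p\cA_r(w)+\cB_r(w)=E_w(\delta)$, with $\delta$ as in Lemma \ref{lem:eta}(iv).
That statement and \eqref{eq:E} give the formula for $\cA_{r+1}(v)$.

We check $(*)$ for $x\in\cA_{r+1}(v)$. If $\delta=\beta$, then $x$ lies in every
$\cB_r(w)$, so $(x,y)\in\cR_r(w)$ for all $y\in\cN_r(w)$. By Lemma
\ref{lem:eta}(ii), $\eta_r(a+1,s-1)$ is at least $\beta-1$, and at least $\beta$
if $\beta\leq a$. By \eqref{eq:E}, it follows that $x\in\sum_w\cN_r(w)$, as
required.

If $\delta>\beta$, then $\delta\leq a$ and $\alpha_r(a+1,s-1)\geq\delta+1$. Take
coordinates where $v=\T_a\times0$. The children of $v$ are generated by
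$(p^{-a-1},i/p)$, for $0\leq i<p$. Write $x=(py,0)$ with $y\in\T_{\delta+1}$, and
let $y_i=(y,ip^ay)$. Then, $y_i$ lies in the group $\cA_r$ of the $i$th child,
and $py_i=x$. Since $p$ is odd and $p^{a+1}y=0$, we get
$\sum_iy_i=(py,\binom p2p^ay)=x$. Thus, $(*)$ holds, and $v$ is split.

Finally, let $\alpha=\alpha_r(a,s)$, $\eta=\eta_r(a,s)$ and
$\eta'=\eta_r(a+1,s-1)$. By Lemma \ref{lem:eta}(i), $\eta'\geq\eta-1$. If
$\alpha=\eta$, this gives $\cN_r(v)=\cA_r(v)=E_v(\eta)$. If $\alpha>\eta$, then
$x=\eta+1\leq\min(a,e-r)$ violates \eqref{eq:eta}, which forces $\eta\geq s-r$.
As $\eta'\leq s-r-1$, we get $\eta'=\eta-1$. Since $\cA_r(v)$ is cyclic in this
case, again $\cN_r(v)=E_v(\eta)$.
\end{proof}

The nonzero vertices contained in $A$ are of three kinds.
\begin{itemize}
\item For $1\leq i\leq n$ and $1\leq j\leq m$, there are $\varphi(p^{\min(i,j)})$
vertices whose generators have coordinates of orders $p^i$ and $p^j$. They have
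shape $(\max(i,j),\min(n-i,m-j))$.
\item For $1\leq a\leq m$, the vertex $0\times\T_a$ has shape $(a,m-a)$.
\item For $1\leq a\leq n$, there is the vertex $v_a=\T_a\times0$. It has shape
$(a,n-a)$ if $a\geq d$.
\end{itemize}
Put $s_a=\min(m,n-a)$ for $0\leq a\leq n$. The next lemma also covers the
vertices $v_a$ with $a<d$.

\begin{lemma}\label{lem:axis}
For $1\leq a\leq n$, the vertex $v_a$ is split, and it satisfies $(*)$ if it lies
in $S$. Moreover, $\cA_r(v_a)=E_{v_a}(\alpha_r(a,s_a))$, and there are integers
$k_r(a)\geq\eta_r(a,s_a)$, with $k_r(n+1)=0$, such that
$$
\cN_r(v_a)=\T_{k_r(a)}\times\T_{(\eta_r(a,s_a)-a)_+},\qquad
\cB_r(v_a)=\T_{k_r(a+1)}\times\T_{(\eta_r(a+1,s_a-1)-a)_+}.
$$
\end{lemma}

\begin{proof}
For $a\geq d$, this is Proposition \ref{prop:shape}. For $a<d$, we use downward
induction. The $p-1\geq2$ children of $v_a$ other than $v_{a+1}$ have shape
$(a+1,m-1)$. By induction and monotonicity, the groups $\cA_r$ and $\cB_r$ of
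$v_{a+1}$ contain those which it would have with that shape. By \eqref{eq:E}, two
children suffice to compute the intersection in Lemma \ref{lem:glue}. Hence,
$\cA_{r+1}(v_a)$ is the same as for shape $(a,m)$, and $(*)$ is inherited from
that shape. Also,
$$
\cB_r(v_a)=E_{v_a}(\eta_r(a+1,m-1))+\cN_r(v_{a+1}).
$$
The first factor of this group comes from the second summand, by monotonicity.
Its second factor comes from the first summand, by Lemma \ref{lem:eta}(i). This
gives the formula for $\cB_r(v_a)$. Thus, $\cA_r(v_a)$ and $\cB_r(v_a)$ differ
from the groups for shape $(a,m)$ only by an enlargement of the first factor of
$\cB_r$. The formula for $\cN_r(v_a)$ follows.
\end{proof}

\begin{theorem}\label{thm:two}
Let $p$ be an odd prime, $n\geq m\geq1$, and $W=SK_1(\Z[C_{p^n}\times C_{p^m}])$.
Then, for every $e\geq1$,
$$
\log_p|W/p^eW|=\sum_{i=1}^n\sum_{j=1}^m\varphi(p^{\min(i,j)})\,
\ell_e\bigl(\max(i,j),\min(n-i,m-j)\bigr)-\Delta_e .
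$$
In particular, the multiplicities of the cyclic factors of $W$ are polynomials in
$p$ with integer coefficients.
\end{theorem}

\begin{proof}
We count the solutions of the system in Lemma \ref{lem:system}. Put
$$
N(a,s)=\sum_r\eta_r(a,s),\qquad Y(a,s)=\sum_r(\eta_r(a,s)-a)_+,
$$
and $\ell(v)=\sum_r(\log|\cN_r(v)|-\log|\cB_r(v)|)$ for $v\neq0$.

First, we treat the root. Its children $w\neq v_1$ have shape $(1,m-1)$. If $r<s$
and $r<e$, then $x=1$ satisfies \eqref{eq:eta} with $a=1$. Hence,
$\alpha_r(1,s)=\eta_r(1,s)$ for all $r$ and $s$. For every child $w$, including
$v_1$, it follows that $\cN_r(w)=\cA_r(w)$, and so
$\cR_r(w)=\cB_r(w)\times\cN_r(w)$. By \eqref{eq:E} and Lemmas \ref{lem:eta} and
\ref{lem:axis},
$$
\bigcap_w\cB_r(w)=V[p^{\eta_{r+1}(0,m)}],\qquad
\sum_w\cN_r(w)=\T_{k_r(1)}\times\T_{\eta_r(1,m-1)} .
$$
Thus, $\nu_r(0)$ must lie in $V[p^{\eta_r(0,m)}]$, also for $r=0$, since
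$\eta_0(0,m)=0$. By Lemma \ref{lem:eta}, both $\eta_{r+1}(0,m)$ and
$\eta_r(0,m)-1$ are at most $\eta_r(1,m-1)$. Hence, the left side of
\eqref{eq:s2} always lies in $\sum_w\cN_r(w)$, and every such choice of the
values $\nu_r(0)$ extends to a solution. Counting the extensions and iterating
Lemma \ref{lem:glue}, we obtain
\begin{equation}\label{eq:total}
L_e=2Y(0,m)-\sum_rk_r(1)-N(1,m-1)+\sum_{v\neq0}\ell(v).
\end{equation}

Second, let $v$ have shape $(a,s)$. By Lemma \ref{lem:eta}(iii), and since
$\eta_0(a-1,s+1)\leq a-1$,
\begin{equation}\label{eq:Y}
\sum_r(\eta_r(a+1,s-1)-a)_+=Y(a-1,s+1).
\end{equation}
Let $f(a,s)=N(a,s)-Y(a-1,s+1)$, which vanishes for $s\leq0$. Proposition
\ref{prop:shape} and \eqref{eq:Y} give $\ell(v)=f(a,s)-f(a+1,s-1)$. On the other
hand,
$$
f(a,s)+f(a+1,s-1)=\sum_r\min(\eta_r(a,s),a)+\sum_r\min(\eta_r(a+1,s-1),a).
$$
Let $\kappa(s)=\min(s,\lfloor(e+s)/2\rfloor)$. For $x\leq a$, the conditions
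\eqref{eq:eta} say that $x\leq e$ and $x+r\leq\kappa(s)$. Since
$\kappa(s)+\kappa(s-1)=s+\min(s,e)-1$, we get
\begin{equation}\label{eq:fg}
f(a,s)+f(a+1,s-1)=\sum_{x=1}^{\min(a,s,e)}\bigl(s+\min(s,e)+1-2x\bigr)=g_e(a,s).
\end{equation}
Therefore, $\ell(v)=\ell_e(a,s)$. The vertices of the first kind thus contribute
the double sum in the statement.

Third, we sum over the two axes. The vertices $0\times\T_a$ contribute
$f(1,m-1)=N(1,m-1)-Y(0,m)$. By Lemma \ref{lem:axis} and \eqref{eq:Y}, the
vertices $v_a$ contribute
$$
\sum_rk_r(1)+\sum_{a=1}^n\bigl(Y(a,s_a)-Y(a-1,s_a+1)\bigr)
=\sum_rk_r(1)-Y(0,m)-\Delta,
$$
where $\Delta=\sum_{a=0}^{d-1}(Y(a,m+1)-Y(a,m))$. Here, we used that
$s_a=s_{a-1}=m$ for $a\leq d$, and $s_a+1=s_{a-1}$ for $a>d$. Substituting in
\eqref{eq:total}, we find that $L_e$ is the double sum minus $\Delta$.

Finally, counting the values of $r$ in \eqref{eq:eta} for $x=a+j$ gives
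$$
Y(a,s)=\sum_{j\geq1,\ a+2j\leq e}\bigl(\kappa(s-2j)-a-2j+1\bigr)_+ .
$$
The difference $\kappa(u)-\kappa(u-1)$ is $1$ if $u\leq e$ or
$u\equiv e\pmod2$, and $0$ otherwise. Moreover, for $a+2j\leq e$, we have
$\kappa(u)\geq a+2j$ if and only if $u\geq a+2j$. Taking $u=m+1-2j$ shows that
$\Delta=\Delta_e$.
\end{proof}

\begin{example}
Let $(n,m)=(4,3)$. Then, $\Delta_1=0$ and $\Delta_e=1$ for $e\geq2$. Theorem
\ref{thm:two} gives $L_1=2p^2-2$ and $L_e=L_1+3p-4$ for $e\geq2$. Hence,
$$
SK_1(\Z[C_{p^4}\times C_{p^3}])\cong C_p^{\,2p^2-3p+2}\times C_{p^2}^{\,3p-4}.
$$
\end{example}

For $n=m$, the formula simplifies considerably.

\begin{corollary}\label{cor:romero}
Let $p$ be odd and $1\leq i<n$. The multiplicity of $C_{p^i}$ in
$SK_1(\Z[C_{p^n}\times C_{p^n}])$ is
$$
\min(i,n-i)\,\varphi(p^{n-i})+(n-2i)_+\,\varphi(p^i),
$$
and there are no other cyclic factors.
\end{corollary}

\begin{proof}
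We have $\Delta_e=0$. There are $p^a+p^{a-1}-2$ vertices of the first kind at
level $a$, all of shape $(a,n-a)$. With $f_a=f(a,n-a)$, summation by parts and
\eqref{eq:fg} give
$$
L_e=\sum_{a=1}^n(p^a+p^{a-1}-2)(f_a-f_{a+1})
=\sum_{a=1}^n\varphi(p^a)(f_a+f_{a+1})=\sum_{a=1}^n\varphi(p^a)g_e(a,n-a).
$$
Now, $g_e(a,s)=\min(a,s)\min(s,e)+(s-a)_+\min(a,e)$. This is
$\log|\Gamma/p^e\Gamma|$ for
$\Gamma=C_{p^s}^{\min(a,s)}\times C_{p^a}^{(s-a)_+}$, and the statement follows.
\end{proof}

For $2i\leq n$, this multiplicity is $(p-1)(ip^{n-i-1}+(n-2i)p^{i-1})$. The
conjecture of \cite{Romero} has $\epsilon p^{n-\lfloor i/2\rfloor-2}$ in place of
$ip^{n-i-1}$, where $\epsilon=2$ for even $i$ and $\epsilon=1$ for odd $i$. In
both formulas, the value for $(i,n)$ with $2i>n$ is the value for $(n-i,2n-2i)$.
The two expressions agree for $i\leq2$. For $i=3$, they agree only when $p=3$,
and for $i=4$ they never agree. Hence, that conjecture holds if and only if
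$n\leq5$, or $p=3$ and $n\leq7$.

\section{Conclusions and further research}\label{sec:conclusions}

The multiplicities of the cyclic factors of $SK_1(\Z[G])$ are polynomials in the
odd prime $p$ when $G$ has rank two, and this fails in rank three. Together with
the reduction to Sylow subgroups, Theorem \ref{thm:two} determines the torsion of
the Whitehead group of every abelian group of odd order with two generators.

Three questions remain. First, the bound $l\geq200$ comes from crude error
estimates, and we do not know the smallest type for which polynomiality fails.
Second, \eqref{eq:osc} suggests asking whether, for a fixed type and large $p$,
the multiplicities are polynomials on each residue class modulo a suitable
integer. Third, we have not treated $p=2$. Theorem \ref{thm:oliver} has to be
modified in that case, and our verification of $(*)$ uses that $p$ divides
$\binom p2$.

\end{document}
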